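\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}

\title{Kakeya-type sets of measure zero over uncountable sets of directions in $\R^{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroc and Pramanik showed that a Cantor-type subset of a curve in $\R^{d+1}$ admits Kakeya-type sets, that is, unions of tubes that are arbitrarily small compared with the union of the elongated tubes. We prove that the small set can have measure zero while the large one contains a ball, and that this happens for a Borel set of directions $\Omega$ exactly when $\Omega$ is uncountable. In that case a single null set contains a punctured line with direction in $\Omega$ through every point of $\R^{d+1}$. With $N$ generations of a Cantor set, we obtain sets of measure $O(1/\log N)$ whose elongations cover the unit cube. We also construct Cantor sets for which elongation gains at most a factor $O((\log N)^2)$, so the logarithmic rate cannot in general be replaced by a power of $N$.
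\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A Nikodym set, in the sense used here, is a set of measure zero that contains a punctured line through every point. Such sets go back to Nikodym \cite{Nikodym}. Davies \cite{Davies} proved the closely related fact that a measurable planar set can be covered by lines without increasing its measure. Falconer \cite{Falconer} developed the subject in higher dimensions, and coverings by curves are treated in \cite{CMT}. The constructions for lines are free to draw on an open set of directions. When the directions are confined to a thin set, attention has centred on the following weaker property.

\begin{definition}
A $\delta$-tube is an open cylinder in $\R^{d+1}$ of length $1$ and radius $\delta$. For a tube $P$ and $C_0>1$, let $C_0P$ be the cylinder of length $C_0$ with the same centre, axis and radius. Given a set of directions $\Omega$, put
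\[
\mathcal K(\Omega,C_0):=\sup\frac{|\bigcup_i C_0P_i|}{|\bigcup_i P_i|},
\]
the supremum being over $0<\delta\le1$ and finite families of $\delta$-tubes $P_i$ with directions in $\Omega$. The set $\Omega$ \emph{admits Kakeya-type sets} if, for some $C_0$, this ratio is unbounded as $\delta\to0$.
\end{definition}

Kakeya-type sets are the standard obstruction to bounds for the directional maximal operator
\[
D_\Omega f(z):=\sup_{\omega\in\Omega}\sup_{h>0}\frac1{2h}\int_{-h}^h|f(z+u\omega)|\,du
\]
and for its analogue $M_\Omega$ over tubes. Indeed, both have $L^p$ norm at least a constant multiple of $\mathcal K(\Omega,C_0)^{1/p}$.

Bateman and Katz \cite{BK} used percolation on trees to show that $N$ generations of the middle-thirds Cantor set give $\mathcal K\gtrsim\log N$ in the plane. Bateman \cite{Bateman} recast the argument in terms of the splitting number of the direction set. A gap in that paper was found by Hagelstein, Radillo-Murguia and Stokolos \cite{HRS}, and the planar characterization was completed by Kroc, Lee and Pramanik \cite{KLP}.

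In higher dimensions, Kroc and Pramanik \cite{KP} considered $\Omega=\gamma(\mathcal C_M)$. Here $\gamma:[0,1]\to\{1\}\times[-1,1]^d$ is bi-Lipschitz, and $\mathcal C_M$ is obtained by repeatedly retaining two non-adjacent subintervals out of $M$. Their main theorem says that $\Omega$ admits Kakeya-type sets, and hence that $D_\Omega$ and $M_\Omega$ are unbounded on $L^p$ for $p<\infty$. Their proof gives $\mathcal K(\Omega_N,C_0)\gtrsim\sqrt{\log N}$ for a large $C_0$, where $\Omega_N\subset\Omega$ has one point from each interval of generation $N$. The sequel \cite{KP2} addresses all sublacunary direction sets, complementing the positive results of Parcet and Rogers \cite{PR}.

In these constructions the union of the tubes has positive measure, and the union of their elongations is only shown to be larger by an unbounded factor.

\subsection{Results}

Our first theorem reaches the limiting case, in which the small set is null and the large set has interior. It needs no curve, no Cantor structure and no largeness of $C_0$, and its hypothesis is necessary.

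\begin{theorem}\label{thm:null}
Let $d\ge1$ and let $\Omega\subseteq\mathbb S^d$ be a nonempty Borel set. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is uncountable.
\item[(b)] There is a set $\Gamma\subseteq\R^{d+1}\times\Omega$, closed in $\R^{d+1}\times\mathbb S^d$ and projecting onto all of $\R^{d+1}$, such that
\[
Z:=\{z+u\omega:(z,\omega)\in\Gamma,\ u\ne0\}
\]
has measure zero.
\item[(c)] Every set $A\subseteq\R^{d+1}$ is contained in a union $L$ of lines with directions in $\Omega$ such that $|L\setminus A|=0$.
\item[(d)] For every $C_0>1$ there is a family of unit segments with directions in $\Omega$ whose union is a compact null set, and whose $C_0$-fold elongations cover the unit ball.
\item[(e)] There is a Borel function $f$ with $f=0$ almost everywhere and $D_\Omega f=1$ everywhere.
\end{enumerate}
\end{theorem}

Thickening the segments in (d) recovers the main theorem of \cite{KP}, and (e) carries the unboundedness of $D_\Omega$ to the endpoint $p=\infty$. We are not aware of an earlier proof of any of (b)--(e) even for the middle-thirds Cantor set in the plane. The dividing line differs from the one for Kakeya-type sets, which are admitted by some countable sets of slopes, such as $\{1/j:j\ge1\}$.

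For the quantitative statements we write points as $z=(t,x)\in\R\times\R^d$, and identify a \emph{slope} $\omega\in[-1,1]^d$ with the direction $(1,\omega)$. For a set $\Gamma$ of point-slope pairs and $0<\eta<R$, let
\[
Y_{\eta,R}(\Gamma):=\{z+u(1,\omega):(z,\omega)\in\Gamma,\ \eta\le|u|\le R\}.
\]
We use Bateman's splitting number in the following form.

\begin{definition}
A \emph{binary system} of height $N$ is a family of half-open dyadic cubes $Q_v\subset\R^d$, indexed by the binary words of length at most $N$, in which $Q_{v0}$ and $Q_{v1}$ are disjoint subcubes of $Q_v$. The \emph{splitting number} of a set of slopes $\Omega$ is the supremum of the heights of binary systems all of whose cubes meet $\Omega$.
\end{definition}

\begin{theorem}\label{thm:rate}
Let $\Omega\subseteq[-1,1]^d$ have splitting number at least $N\ge2$, and let $0<\eta<R$. Then $[0,1]^{d+1}$ is a finite union of compact sets $K_i$, to which slopes $\omega_i\in\Omega$ can be assigned so that
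\begin{equation}\label{eq:rate}
\Bigl|Y_{\eta,R}\Bigl(\bigcup_iK_i\times\{\omega_i\}\Bigr)\Bigr|\le\frac{C(d,\eta,R)}{\log N}.
\end{equation}
Consequently $\mathcal K(\Omega,C_0)\ge c(d,C_0)\log N$ for every $C_0>1$. Both conclusions hold for the sets $\Omega_N$ of \cite{KP}, with constants depending also on $M$ and $\gamma$.
\end{theorem}

The order $\log N$ is the one obtained in the plane in \cite{BK}. The new feature of \eqref{eq:rate} is that every point of the cube is reached, and this is what allows the iteration leading to Theorem \ref{thm:null}.

One may ask whether the logarithm reflects a weakness of the method. For $2^N$ directions in the plane, Katz's theorem \cite{Katz} gives $\mathcal K\lesssim N$, and equally spaced directions attain this order. Our last theorem shows that the general lower bound is optimal up to the power of the logarithm.

\begin{theorem}\label{thm:thin}
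Let $d=1$. Every nonempty perfect set of slopes in $[0,1]$ contains sets $\Theta_1\subset\Theta_2\subset\cdots$ such that $\Theta_N$ has $2^N$ elements, has splitting number $N$, and satisfies
\begin{equation}\label{eq:thin}
c\log N\le\mathcal K(\Theta_N,C_0)\le C(\log N)^2
\end{equation}
for all $N\ge2$ and $C_0>1$. The constants $c,C>0$ depend only on $C_0$.
\end{theorem}

We do not know the correct power of $\log N$ in \eqref{eq:thin}. The scales of $\Theta_N$ decrease very rapidly, and our upper bound does not apply to the generations of a Cantor set with fixed base $M$. By point-line duality, that case is akin to the Favard length problem for the four-corner set, for which see Marshall and Uriarte-Tuero \cite{MU}.

\section{Overview of the proofs}

\subsection{Steps of the proofs and layout}

In \cite{BK,KP}, slopes are assigned at random to the points of a hyperplane. Percolation bounds the union of the tubes far from that hyperplane, and a separate count of intersections bounds it from below nearby. We keep the random assignment and the use of percolation, but assign a slope to every point of $\R^{d+1}$. No lower bound is then needed.

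The price is that a point can be reached from a continuum of distances. We must therefore estimate the probability that a critical percolation survives for \emph{some} value of a parameter. This is done in Section \ref{sec:perc} and applied in Section \ref{sec:random} to prove Proposition \ref{prop:cover} below. Theorem \ref{thm:null} is deduced from that proposition in Section \ref{sec:null}, and Theorem \ref{thm:rate} in Section \ref{sec:trees}.

The upper bound in Theorem \ref{thm:thin} is independent of this material. We add slopes one at a time, each very close to an earlier one, and show that the new intersections are paid for by the increase of an entropy functional. Section \ref{sec:geom} supplies the geometric facts, and Section \ref{sec:upper} carries out the induction.

\subsection{Construction of a Nikodym set}\label{sec:null}

\begin{definition}
Given slopes $\omega_w\in[-1,1]^d$, $w\in\{0,1\}^n$, let $\Omega_v$ be the set of those $\omega_w$ for which $w$ begins with the word $v$. The slopes form a \emph{separated tree of height $n$} if they are distinct and, for every word $v$ of length less than $n$,
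\[
\max(\diam\Omega_{v0},\diam\Omega_{v1})\le\rho\,\dist(\Omega_{v0},\Omega_{v1}),\qquad\rho:=\frac1{10n}.
\]
\end{definition}

A nonempty perfect set contains separated trees of every height: choose two of its points, pass to very small perfect neighbourhoods of them, and repeat.

\begin{proposition}\label{prop:cover}
Let $\{\omega_w\}$ be a separated tree of height $n\ge2$, and let $0<\eta<R$. Then $[0,1]^{d+1}$ is a union of compact sets $K_w$, $w\in\{0,1\}^n$, such that
\[
\Bigl|Y_{\eta,R}\Bigl(\bigcup_wK_w\times\{\omega_w\}\Bigr)\Bigr|\le\frac{C(d,\eta,R)}{\log n}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Assume (a). Then $\Omega$ contains a nonempty compact perfect set. After passing to a small portion and rotating, we may identify this set with a perfect set of slopes $V_1\subseteq[-1,1]^d$.

We construct compact sets $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$, starting with $\Gamma_1=[0,1]^{d+1}\times V_1$. Each $\Gamma_j$ will project onto $[0,1]^{d+1}$, and will be a finite union of products $K\times V$ with $K$ compact and $V$ nonempty and perfect. For $j\ge2$ we also require
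\begin{equation}\label{eq:stage}
|Y_{1/j,j}(\Gamma_j)|<1/j.
\end{equation}
Let $K\times V$ be one of the products forming $\Gamma_{j-1}$. Apply Proposition \ref{prop:cover} to a separated tree in $V$, and replace $K\times V$ by $\bigcup_w(K\cap K_w)\times\{\omega_w\}$. If the trees are high enough, the resulting set satisfies \eqref{eq:stage}. Now replace $\{\omega_w\}$ by the closure of $V\cap B(\omega_w,r)$, where $B(\omega_w,r)$ is an open ball. This is a perfect subset of $V$. Since $Y_{1/j,j}$ takes compact sets to compact sets, \eqref{eq:stage} persists for small $r$. This defines $\Gamma_j$.

By compactness, $\Gamma_\infty=\bigcap_j\Gamma_j$ projects onto $[0,1]^{d+1}$. For $i\ge j$ we have $Y_{1/j,j}(\Gamma_\infty)\subseteq Y_{1/i,i}(\Gamma_i)$, so every $Y_{1/j,j}(\Gamma_\infty)$ is null. The union of the translates of $\Gamma_\infty$ by $\mathbb Z^{d+1}$ gives (b).

Assume (b). For (c), take the lines $z+\R\omega$ with $z\in A$ and $(z,\omega)\in\Gamma$; their union lies in $A\cup Z$. For (d), put $\epsilon=(C_0-1)/2$ and take the segments $z+[\epsilon,1+\epsilon]\omega$ with $|z|\le1$ and $(z,\omega)\in\Gamma$. For (e), take the indicator of the $F_\sigma$ set $Z$.

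Finally, each of (c), (d) and (e) provides a null set $Z'$ and a ball, every point of which lies on a line with direction in $\Omega$ that meets $Z'$ in positive length. By Fubini's theorem, the lines of any one direction that meet $Z'$ in positive length have a null union. Hence $\Omega$ is uncountable.
\end{proof}

\section{Splitting number and separated trees}\label{sec:trees}

Sibling cubes in a binary system may touch, and this is the source of the difficulty described in \cite{HRS,KLP}. Since our bound depends only on $\log n$, we can afford to remove it by discarding most generations.

\begin{lemma}\label{lem:prune}
Let $0<\rho<1$ and $L=3^d+\lceil\log_2(2\sqrt d/\rho)\rceil$. Every binary system of height $L$ has two leaves $Q,Q''$ with $\max(\diam Q,\diam Q'')\le\rho\dist(Q,Q'')$.
\end{lemma}

\begin{proof}
We first claim that the root of a system of height $h$ contains $h+1$ distinct dyadic cubes of equal size, each containing a leaf. This is clear for $h=0$. For $h\ge1$, the two subsystems each supply $h$ such cubes, of sidelengths $r_0\ge r_1$, say. To the cubes of the first subsystem we add the dyadic cube of sidelength $r_0$ containing one cube of the second. This proves the claim.

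Let $Q$ be a smallest leaf and fix $x\in Q$. Call a dyadic cube $Q'$ \emph{near} if $x\in3Q'$. There are $3^d$ near cubes of each size, and dyadic ancestors of near cubes are near. By the claim, some cube $Q'$ of generation $3^d$ in the system is not near. Thus $\dist(x,Q')\ge\side Q'$. Any leaf $Q''\subseteq Q'$ satisfies
\[
\diam Q\le\diam Q''\le\tfrac\rho2\side Q',\qquad\dist(Q,Q'')\ge\tfrac12\side Q'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $N$ is large. Let $n=\lfloor\sqrt N\rfloor$ and $\rho=1/(10n)$, so that $nL\le N$. Applying Lemma \ref{lem:prune} for $n$ successive rounds, and choosing a point of $\Omega$ in each final cube, we obtain a separated tree of height $n$. Proposition \ref{prop:cover} gives \eqref{eq:rate}.

Given $C_0>1$, take $\epsilon=(C_0-1)/4$, $\eta=\epsilon/\sqrt{d+1}$ and $R=1+\epsilon$. For $z\in K_i$, the unit segment on the ray $z+\R_+(1,\omega_i)$ that starts at distance $\epsilon$ from $z$ lies in the compact set in \eqref{eq:rate}. For small $\delta$, the $\delta$-tubes about these segments therefore have a union of measure $O(1/\log N)$. Their elongations form an open cover of the cube, and a finite subcover shows that $\mathcal K(\Omega,C_0)\gtrsim\log N$.

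It remains to treat $\Omega_N$. If a subset of a dyadic cube has splitting number at most $k$, then at most one child of the cube carries a part with splitting number $k$. By induction on $j$, the set meets at most $(1+2^dj)^k$ subcubes of the $j$th generation. The set $\Omega_N$ has $2^N$ points at mutual distances $\gtrsim M^{-N}$. Its splitting number is therefore $\gtrsim N/\log N$, and the first part applies.
\end{proof}

\section{Percolation on trees with a time parameter}\label{sec:perc}

Let $n\ge2$ and $\rho=1/(10n)$. Attach independent random variables $U_v$, uniform on $\R/\mathbb Z$, to the vertices of the binary tree. At \emph{time} $s\in\R$,
\begin{itemize}
\item the edge from $v$ to $v0$ is open if $U_v\in[-\rho,\frac12+\rho]$ modulo $1$;
\item the edge from $v$ to $v1$ is open if $U_v+s\in[\frac12-\rho,1+\rho]$ modulo $1$.
\end{itemize}
This resembles the dynamical percolation of H\"aggstr\"om, Peres and Steif \cite{HPS}, who showed that critical percolation on a regular tree has no exceptional times. The next lemma is a quantitative statement of the same kind, which we prove directly.

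\begin{lemma}\label{lem:perc}
Let $0<a\le\frac18$. The probability that, for some $s$ with $a\le|s|\le\frac14$, the root is joined to level $n$ by a path open at time $s$ is $O(1/(a\log n))$.
\end{lemma}

\begin{proof}
The substitution $U_v\mapsto\frac12-U_v$ reverses time, so we consider only $s>0$. For a closed interval $J\subseteq[a,\frac14]$, let $p_k(J)$ be the probability that the root is joined to level $k$ at some time in $J$. Put
\[
\phi(x)=\frac{x+e^2}{\log(x+e^2)},\qquad F_k(\ell)=\frac Ak\phi(k\ell),\qquad A=\frac{10}a.
\]
We show by induction that $p_k(J)\le F_k(|J|)$ for $1\le k\le n$. The case $k=n$ gives the lemma, and the case $k=1$ holds because $F_1\ge1$.

Let $\ell=|J|$ and $p=p_k(J)$, and condition on the variable $U$ at the root. The left edge is open with probability $\frac12+2\rho$. The times in $J$ at which the right edge is open form a possibly empty interval $J_U$. We have $J_U=J$ with probability $\frac12+2\rho-\ell$, and the law of $|J_U|$ has density $2$ on $(0,\ell)$. If $U\in[\frac12-a,\frac12]$, then the left edge is open and $J_U=J$. The two subtrees are independent, so inclusion-exclusion gives
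\begin{equation}\label{eq:rec}
p_{k+1}(J)\le(1+4\rho-\ell)p-ap^2+2\int_0^\ell F_k.
\end{equation}
We may assume $F_{k+1}(\ell)<1$, and then $F_k(\ell)\le2F_{k+1}(\ell)<2$. The right side of \eqref{eq:rec} increases with $p$ on $[0,2]$, so we may replace $p$ by $F_k(\ell)$. It remains to verify that
\begin{equation}\label{eq:super}
\bigl(F_k(\ell)-F_{k+1}(\ell)\bigr)+\Bigl(2\int_0^\ell F_k-\ell F_k(\ell)\Bigr)+4\rho F_k(\ell)\le aF_k(\ell)^2.
\end{equation}

With $y=x+e^2$, we compute
\[
g(x):=\phi(x)-x\phi'(x)=\frac{e^2}{\log y}+\frac x{\log^2y}\le\frac{3y}{\log^2y},
\]
and the last expression increases with $y$. Take $x=k\ell$. Since $\partial_kF_k(\ell)=-Ak^{-2}g(k\ell)$, the first term of \eqref{eq:super} is at most $6Ak^{-2}y/\log^2y$. The second equals $Ak^{-2}\int_0^xg$, which is at most $3Ak^{-2}y^2/\log^2y$. The third is at most $Ak^{-2}y/\log y$, because $4\rho\le1/k$. Their sum is at most $10Ak^{-2}y^2/\log^2y=aF_k(\ell)^2$.
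\end{proof}

\section{The random mechanism}\label{sec:random}

Each point of $\R^{d+1}$ now chooses its slope by descending the tree. At each vertex the choice is made by a randomly shifted family of parallel slabs.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
For every word $v$ of length less than $n$, pick $a_v\in\Omega_{v0}$ and $b_v\in\Omega_{v1}$, and put $e_v=b_v-a_v$. Let $\theta_v$ be independent and uniform on $\R/\mathbb Z$, and define
\[
\varphi_v(t,x)=\theta_v+\frac{(x-ta_v)\cdot e_v}{4R|e_v|^2}\pmod 1.
\]
Let $K_w$ be the set of $z\in[0,1]^{d+1}$ such that $\varphi_v(z)\in[0,\frac12]$ whenever $w$ begins with $v0$, and $\varphi_v(z)\in[\frac12,1]$ whenever $w$ begins with $v1$. These sets are compact, and they cover the cube for every choice of the $\theta_v$. Let $Y$ be the random set in the statement.

Fix $z'\in\R^{d+1}$. The variables $U_v=\varphi_v(z')$ are independent and uniform. Suppose that $z'=z+u(1,\omega_w)$ with $z\in K_w$ and $\eta\le|u|\le R$, and put $s=-u/(4R)$. Then
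\[
\varphi_v(z)=U_v+s\,\frac{(\omega_w-a_v)\cdot e_v}{|e_v|^2}.
\]
If $w$ begins with $vi$, $i\in\{0,1\}$, the last quotient is within $\rho$ of $i$, because the tree is separated. Hence the whole path to $w$ is open at time $s$. Lemma \ref{lem:perc}, with $a=\eta/(8R)$, gives
\[
\Pr(z'\in Y)\lesssim\frac R{\eta\log n}.
\]
Since $Y\subseteq[-R,R+1]^{d+1}$, integration in $z'$ bounds $\E|Y|$ by $C(d,\eta,R)/\log n$. Some choice of the $\theta_v$ obeys the same bound.
\end{proof}

This completes the proofs of Theorems \ref{thm:null} and \ref{thm:rate}.

\section{Geometric facts}\label{sec:geom}

From now on $d=1$, the letter $n$ indexes sequences, and $\rightharpoonup$ denotes weak-star convergence in $L^\infty$. Implicit constants in $\lesssim$ are absolute unless we say otherwise.

\subsection{Two families of parallel lines}

If two sliding subsets of $\R$ nearly coincide for many times, then they are close at all times. We need a weighted form of this fact.

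\begin{lemma}\label{lem:slide}
Let $S,S'\subset\R$ have finite measure, let $\lambda\in\R$, and put $\psi(t)=|(S+t\lambda)\triangle S'|$. Let $h\ge1$ and $\Lambda=2+\log h$. If $w:[0,1]\to[0,1]$ has integral $W\ge1/h$, then
\[
W^2\psi(s)\lesssim(1+|s|)\int_0^1\min(w,\Lambda w^2)\,\psi\,dt\qquad\text{for all }s\in\R.
\]
\end{lemma}

\begin{proof}
Let $L=1+|s|$. Suppose that $T=\{t\in[0,1]:\psi(t)\le\delta\}$ has positive measure. As in Ruzsa's covering lemma, take a maximal family of disjoint translates $T+r_i$ with $|r_i|\le L$. There are at most $3L/|T|$ of them. Every $r\in[-L,L]$ satisfies $r-r_i=t-t'$ for some $i$ and some $t,t'\in T$, so that
\[
|\psi(r)-\psi(r_i)|\le|(S+t\lambda)\triangle(S+t'\lambda)|\le2\delta.
\]
As $\psi$ is continuous, $\psi([-L,L])$ is an interval, and its length is at most $12L\delta/|T|$. It contains a value at most $\delta$. Hence $\psi(s)\le13L\delta/|T|$.

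We may assume $\psi_*:=\psi(s)/(13L)>0$. We have shown that $|\{t\in[0,1]:\psi(t)\le r\psi_*\}|\le r$ for all $r>0$. The set $T'=\{t\in[0,1]:\psi(t)>W\psi_*/2\}$ therefore satisfies
\[
\int_{T'}w\ge\frac W2,\qquad\int_{T'}\frac{\psi_*}\psi\le1+\log\frac2W\le\Lambda.
\]
Split $T'$ into $T_1=T'\cap\{w\ge1/\Lambda\}$ and $T_2=T'\setminus T_1$. If $\int_{T_1}w\ge W/4$, then $\int_{T_1}w\psi\ge W^2\psi_*/8$. Otherwise $\int_{T_2}w\ge W/4$, and the Cauchy--Schwarz inequality gives $\int_{T_2}\Lambda w^2\psi\ge W^2\psi_*/16$.
\end{proof}

\subsection{Plane waves with generic slopes}

Rapidly oscillating plane waves with two distinct slopes are asymptotically independent, but three such waves can be correlated. We control these correlations uniformly in the number of slopes. Call a finite set $\Omega\subset\R$ \emph{generic} if the numbers $|\omega-\omega'|$, indexed by unordered pairs of distinct elements, are multiplicatively independent.

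\begin{lemma}\label{lem:triple}
Let $\Omega$ be generic. For $\omega\in\Omega$, let $g_{\omega,n}:\R\to[-1,1]$ be supported in $[-1,1]$, with $g_{\omega,n}\rightharpoonup0$ and $g_{\omega,n}^2\rightharpoonup V_\omega$. Then, for $0\le\varphi\in C_c^\infty(\R^2)$,
\[
\limsup_n\Bigl|\sum_{\substack{\omega_1,\omega_2,\omega_3\\ \text{distinct}}}\int\varphi\prod_{i=1}^3g_{\omega_i,n}(x-t\omega_i)\Bigr|\le3\int\varphi\,\Bigl(\sum_\omega V_\omega(x-t\omega)\Bigr)^{3/2}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the limit along an arbitrary free ultrafilter, and all limits below are taken along it. We use a profile decomposition with respect to modulations. Let $\mathbb V$ be the real vector space of real sequences $\xi=(\xi_n)$, modulo those with a finite limit, and fix a representative of each class. Let $a_{\omega,\xi}$ be the weak limit of $g_{\omega,n}(y)e^{-i\xi_ny}$. Note that $a_{\omega,0}=0$.

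For a finite set $\Xi\subset\mathbb V$, put $r_n=g_{\omega,n}-\sum_{\xi\in\Xi}a_{\omega,\xi}e^{i\xi_ny}$. The Riemann--Lebesgue lemma gives $|r_n|^2\rightharpoonup V_\omega-\sum_\Xi|a_{\omega,\xi}|^2$. So only countably many $a_{\omega,\xi}$ are nonzero, and
\begin{equation}\label{eq:bessel}
\sum_{\xi}|a_{\omega,\xi}|^2\le V_\omega\quad\text{a.e.}
\end{equation}
Given $\epsilon>0$, take the finite set $\Xi=\{\xi:\|a_{\omega,\xi}\|_1>\epsilon\}$. For any sequence $\zeta$, the weak limit of $r_ne^{-i\zeta_ny}$ is zero if the class of $\zeta$ lies in $\Xi$, and has $L^1$ norm at most $\epsilon$ otherwise. Hence $\lim\|\widehat{r_n}\|_\infty\le\epsilon$.

For distinct slopes, the solutions of $\sum\xi_i=\sum\omega_i\xi_i=0$ are
\begin{equation}\label{eq:res}
(\xi_1,\xi_2,\xi_3)=\bigl((\omega_2-\omega_3)c,\ (\omega_3-\omega_1)c,\ (\omega_1-\omega_2)c\bigr).
\end{equation}
Fourier inversion, followed by the Cauchy--Schwarz inequality on each translate of this line in $\R^3$, gives
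\[
\Bigl|\int\varphi\prod_if_i(x-t\omega_i)\Bigr|\le C(\varphi,\Omega)\|\widehat{f_1}\|_\infty\|f_2\|_2\|f_3\|_2.
\]
We may thus replace each $g_{\omega,n}$ by its finite sum of profiles, with a limiting error $O_{\varphi,\Omega}(\epsilon)$. A product of three profiles contributes nothing in the limit unless \eqref{eq:res} holds in $\mathbb V$ with $c\ne0$. In that case we call the three pairs $p_i=(\omega_i,\xi_i)$ \emph{resonant}. By \eqref{eq:bessel}, it remains to prove that
\begin{equation}\label{eq:count}
\sum_{\text{resonant}}a(p_1)a(p_2)a(p_3)\le3\|a\|_{\ell^2}^3
\end{equation}
for every nonnegative function $a$ on $\Omega\times\mathbb V$.

By the Cauchy--Schwarz inequality in $p_3$, the square of the left side is at most $\|a\|^2\sum a(p_1)a(p_2)a(p_1')a(p_2')$. This sum is over resonant triples $(p_1,p_2,p_3)$ and $(p_1',p_2',p_3)$. Interchanging $p_1'$ and $p_2'$ if necessary, we may assume $\omega_1\ne\omega_1'$ and $\omega_2\ne\omega_2'$, at the cost of a factor $2$. By symmetry and the inequality $2xy\le x^2+y^2$, we may then replace the summand by $a(p_1)^2a(p_1')^2$. Now $\xi_1=r\xi_1'$, where the real number $r$ is determined by $p_1,p_1'$ and satisfies
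\[
|r|=\frac{|\omega_2-\omega_3|\,|\omega_1'-\omega_2'|}{|\omega_2'-\omega_3|\,|\omega_1-\omega_2|}.
\]
The two factors containing $\omega_3$ do not cancel. Since $\Omega$ is generic, $r$ leaves at most two choices for each of the pairs $\{\omega_2,\omega_3\}$ and $\{\omega_2',\omega_3\}$. Together with $p_1,p_1'$, these determine both triples. The square of the left side of \eqref{eq:count} is therefore at most $8\|a\|^6$.
\end{proof}

The third moment bound will be used to show that fluctuations in different directions cannot cancel.

\begin{lemma}\label{lem:var}
Let $\alpha_v\ge0$ and $0\le\beta_v\le2$, $v\in\Omega$, be random variables with $\sum\alpha_v\le1$. Put $V=\sum\Var\beta_v$ and fix $u\in\Omega$. Suppose that the $\beta_v$ with $v\ne u$ are pairwise independent and uncorrelated with $\beta_u$, and that
\[
\sum_{v_1,v_2,v_3\ne u\text{ distinct}}\E\prod_i(\beta_{v_i}-\E\beta_{v_i})\le3V^{3/2}.
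\]
Then $\sum\Var\alpha_v\lesssim\Var(\sum\alpha_v)+\kappa$, where $\kappa=\sum\E(\sqrt{\alpha_v}-\sqrt{\beta_v})^2$.
\end{lemma}

\begin{proof}
Since $\sum\Var\alpha_v\lesssim V+\kappa$, it suffices to bound $V$. Put $\alpha=\sum\alpha_v$ and $\beta=\sum\beta_v$. The triangle inequality in $L^2$ and in $\ell^2$ gives
\[
(\sqrt{\E\alpha}-\sqrt{\E\beta})^2\le\E(\sqrt\alpha-\sqrt\beta)^2\le\kappa.
\]
If $\E\beta>2$, then $V\le2\E\beta\lesssim\kappa$. So assume $\E\beta\le2$, and hence $V\le4$.

The variable $G'=\sum_{v\ne u}(\beta_v-\E\beta_v)$ satisfies $\E G'^3\le2V+3V^{3/2}\le8V$ and $G'\ge-2$. Thus $\E|G'|^3\lesssim V$. It follows that $G=\beta-\E\beta$ has $\E G^2=V$ and $\E|G|^3\lesssim V$. For $K\ge1$ we have $G^2\le K^2\min(G^2,1)+|G|^3/K$, and a large absolute $K$ yields $V\lesssim\E\min(G^2,1)$. Finally, since $\alpha\le1$,
\[
\min(|G|,1)\le3|\sqrt\beta-\sqrt\alpha|+|\alpha-\E\alpha|+3\sqrt\kappa.\qedhere
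\]
\end{proof}

\section{Theorem \ref{thm:thin}: Proof of the upper bound}\label{sec:upper}

\subsection{Energy and entropy}

Let $\omega\in[0,1]$, and let $0\le m\le1$ be a measurable function supported in $[0,1]^2$. Define
\[
X_\omega m(y)=\int_0^1m(t,y+t\omega)\,dt,\qquad H_\omega(m)=\int_{\R^2}m\log m-\int_\R X_\omega m\log X_\omega m.
\]
Then $0\le X_\omega m\le1$, and $X_\omega m$ is supported in $[-1,1]$. The functional $H_\omega$ is bounded, and it is subadditive by the log-sum inequality.

Suppose that $p(t,y)$ has a bounded logarithm and that $\int_0^1p(t,y)\,dt=1$ for every $y$. On the strip $0\le t\le1$, put $f(t,x)=X_\omega m(x-t\omega)\,p(t,x-t\omega)$. Since $\int f=\int m$ and $a\log(a/b)\ge a-b+(\sqrt a-\sqrt b)^2$, we have
\begin{equation}\label{eq:hell}
H_\omega(m)-\int m(t,x)\log p(t,x-t\omega)=\int m\log\frac mf\ge\|\sqrt m-\sqrt f\|_2^2.
\end{equation}
In particular $H_\omega\ge0$.

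A \emph{weighting} of a finite set $\Omega\subset[0,1]$ is a family of nonnegative measurable functions $m_\omega,b_\omega$, $\omega\in\Omega$, supported in $[0,1]^2$, with $\sum_\omega(m_\omega+b_\omega)\le1$. Writing $\mu_\omega=X_\omega(m_\omega+b_\omega)$, we define its \emph{energy}
\[
\mathcal E=\sum_{\omega\ne\omega'}\iint\mu_\omega(x-s\omega)\mu_{\omega'}(x-s\omega')\frac{dx\,ds}{(1+|s|)^3}.
\]
For $h\ge1$ and $\Lambda=2+\log h$, its \emph{potential} is
\[
\mathcal P=A\sum_\omega H_\omega(m_\omega)+A\Bigl\|\sum_\omega m_\omega\Bigr\|_2^2-\sum_\omega\|m_\omega\|_2^2+A\Lambda\sum_\omega\|b_\omega\|_1.
\]
Here $A\ge1$ is an absolute constant, so $\mathcal P\ge0$. The purpose of $b_\omega$ is to cap the cost of a unit of mass at $A\Lambda$. With another absolute constant $B$, we shall propagate the inequality
\begin{equation}\label{eq:hyp}
\mathcal E\le B\Lambda\mathcal P+B\sum_\omega c_\omega\|\mu_\omega\|_1+\epsilon\qquad\text{for every weighting of }\Omega.
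\end{equation}
Its right side increases with $h$.

\begin{proposition}\label{prop:step}
There are absolute constants $A,B$ with the following property. Suppose that a generic set $\Omega$ satisfies \eqref{eq:hyp} with parameters $h$, $(c_\omega)$ and $\epsilon$. Let $u\in\Omega$ and $\epsilon'>\epsilon$. Then, for every $u'\in[0,1]\setminus\{u\}$ close enough to $u$, the set $\Omega\cup\{u'\}$ satisfies \eqref{eq:hyp} with $\epsilon'$ in place of $\epsilon$, with coefficient $c_u+1/h$ at both $u$ and $u'$, and with the other parameters unchanged.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Let $\Theta_0$ consist of one point of the perfect set that is not a dyadic rational. It satisfies \eqref{eq:hyp} with $h=1$ and $c_\omega=\epsilon=0$. To pass from $\Theta_{h-1}$ to $\Theta_h$, apply Proposition \ref{prop:step} with parameter $h$ to each $u\in\Theta_{h-1}$ in turn, always keeping $\epsilon<1$.

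Every neighbourhood of $u$ contains uncountably many points of the perfect set, and only countably many choices of $u'$ are dyadic rationals or destroy genericity. We avoid these. We also take $u'$ in the dyadic interval assigned to $u$ at the previous generation, and then assign disjoint dyadic subintervals to $u$ and $u'$. Thus $\Theta_N$ has $2^N$ points and splitting number $N$, and Theorem \ref{thm:rate} gives the lower bound in \eqref{eq:thin}. For $\Theta_N$ we have $c_\omega=\sum_{h\le N}1/h$. Hence
\begin{equation}\label{eq:energy}
\mathcal E\lesssim(\log N)^2\quad\text{for every weighting of $\Theta_N$ with all }m_\omega=0.
\end{equation}

In the rest of this proof constants depend on $C_0$. Let $E$ be a finite union of tubes with slopes in $\Theta_N$, and $E^*$ the union of their elongations. For each $z\in E^*$ there are a slope $\sigma(z)\in\Theta_N$ and an interval $J=[\frac j4,\frac{j+1}4]\subseteq[-C_0,C_0]$, $j\in\mathbb Z$, with $z+J\cdot(1,\sigma(z))\subseteq E$. Fix $J$ so that this holds, with $\sigma$ Borel, on a Borel set $G$ with $|G|\gtrsim|E^*|$.

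We superpose random translates, in the manner of Stein \cite{Stein}. Let $\Pi$ be a Poisson process in $\R^2$ of intensity $1/|G|$. A given point lies in $G+\Pi$ with probability $1-1/e$, and in $E+\Pi$ with probability at most $|E|/|G|$. By Markov's inequality there is a realization for which
\[
G'=(G+\Pi)\cap([0,\tfrac18]\times[0,1]),\qquad E'=(E+\Pi)\cap[-C_0-1,C_0+1]^2
\]
satisfy $|G'|\gtrsim1$ and $|E'|\lesssim|E|/|E^*|$. Give each point of $G'$ the slope inherited from the first translate of $G$ containing it, and let $b_\omega$ be the indicator of the points with slope $\omega$.

Put $F(s,x)=\sum_\omega X_\omega b_\omega(x-s\omega)$ and $I=[\frac j4+\frac18,\frac{j+1}4]$. On $I\times\R$, the function $F$ vanishes outside $E'$ and has integral $|G'|/8$. The diagonal terms contribute at most $1$ to $\int_{I\times\R}F^2$, and \eqref{eq:energy} bounds the others. By the Cauchy--Schwarz inequality, $1\lesssim|E'|(\log N)^2$. This is the upper bound in \eqref{eq:thin}.
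\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

\begin{proof}
Suppose that the conclusion fails for a sequence $u'=u+\lambda_n$, $\lambda_n\to0$, and choose a weighting that violates it for each $n$.

We may assume that $X_\omega b_\omega\le1/h$ in all these weightings. Indeed, let $b'_\omega$ be the restriction of $b_\omega$ to the lines on which $X_\omega b_\omega>1/h$, and move $b_\omega'$ from $b_\omega$ to $m_\omega$. This does not change $\mu_\omega$. It raises $H_\omega(m_\omega)$ by at most $H_\omega(b'_\omega)\le\|b_\omega'\|_1\log h$, and $\|\sum m_\omega\|_2^2$ by at most $2\sum\|b'_\omega\|_1$. So it does not increase $\mathcal P$.

\medskip
\noindent\emph{Step 1: Passing to the limit.}
Write $m_n^-$ and $m_n^+$ for the functions attached to $u$ and $u+\lambda_n$, and $m_{v,n}$ for those attached to $v\in\Omega\setminus\{u\}$. Put $m_{u,n}=m_n^-+m_n^+$, and use the same notation for $b$. Along a subsequence, $m_{v,n}\rightharpoonup m_v$ and $b_{v,n}\rightharpoonup b_v$ for all $v\in\Omega$. The limits form a weighting of $\Omega$, with energy $\mathcal E$ and potential $\mathcal P$. We may assume that $m_n^\pm$, $b_n^\pm$ converge weakly, that the energies $\mathcal E_n$ converge, and that the following limits exist:
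\begin{align*}
\Delta_H&=\lim\Bigl(H_u(m_n^-)+H_{u+\lambda_n}(m_n^+)+\sum_{v\ne u}H_v(m_{v,n})\Bigr)-\sum_vH_v(m_v),\\
\Delta_S&=\lim\Bigl\|\sum_v(m_{v,n}-m_v)\Bigr\|_2^2,\qquad
\mathcal V=\lim\sum_v\|m_{v,n}-m_v\|_2^2,\qquad
\mathcal O=\lim\int m_n^+m_n^-.
\end{align*}
Expanding the squares in the potentials $\mathcal P_n$ gives
\begin{equation}\label{eq:dP}
\lim\mathcal P_n-\mathcal P=A\Delta_H+A\Delta_S-\mathcal V+2\mathcal O.
\end{equation}
We shall prove that $\Delta_H\ge0$ and that, with absolute constants $C_1,C_2$,
\begin{align}
\mathcal V&\le C_1(\Delta_H+\Delta_S),\label{eq:goal1}\\
\lim\mathcal E_n-\mathcal E&\le C_2\Lambda(\Delta_H+\mathcal V+\mathcal O)+C_2\|\mu_u\|_1/h.\label{eq:goal2}
\end{align}
Take $A=2C_1+1$ and $B=C_2$. Then \eqref{eq:dP} is at least $\Delta_H+\mathcal V+\mathcal O$. Adding \eqref{eq:goal2} to the inequality \eqref{eq:hyp} for the limit weighting shows that the $n$th weighting satisfies the desired conclusion for large $n$. This is a contradiction.

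\medskip
\noindent\emph{Step 2: Approximation by plane waves.}
Fix $0<\theta<1$. For $v\in\Omega$, regard $m_v$ as a function of $(t,y)\in[0,1]\times[-1,1]$, where $y=x-tv$. Average it over the cells of a fine rectangular grid, and take the maximum with a sufficiently small positive constant. This gives a step function $0<w_v\le1$. Put $p_v(t,y)=w_v(t,y)/\int_0^1w_v(t',y)\,dt'$, and set $w_v=0$, $p_v=1$ for $|y|>1$. Since $a\log a$ is continuous on $[0,1]$, we can arrange that
\[
\|w_u-m_u\|_2\le\theta,\qquad\sum_v\int m_v\log p_v\ge\sum_vH_v(m_v)-\theta.
\]
For $v\ne u$, let $f_{v,n}$ be the function $f$ in \eqref{eq:hell} formed from $m_{v,n}$ and $p_v$. Let $f_n^\pm$ be formed in the same way from $m_n^\pm$ and $p_u$, using the slopes $u+\lambda_n$ and $u$ respectively. As $\log p_u(t,x-t(u+\lambda_n))\to\log p_u(t,x-tu)$ in $L^1$, \eqref{eq:hell} gives
\begin{equation}\label{eq:close}
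\limsup_n\Bigl(\sum_\pm\bigl\|\sqrt{m_n^\pm}-\sqrt{f_n^\pm}\bigr\|_2^2+\sum_{v\ne u}\bigl\|\sqrt{m_{v,n}}-\sqrt{f_{v,n}}\bigr\|_2^2\Bigr)\le\Delta_H+\theta.
\end{equation}
In particular $\Delta_H\ge0$. The grid divides $0\le t\le1$ into finitely many slabs, on each of which every $f$ is a function of its own variable $y$ alone.

\medskip
\noindent\emph{Step 3: Proof of \eqref{eq:goal1}.}
We use the basic theorem on Young measures \cite{Ball}. It says that a uniformly bounded sequence of measurable maps $F_n$ into $\R^k$ has a subsequence, and a random vector $F_z$ for almost every point $z$, such that $\Phi(F_n)\rightharpoonup\E\Phi(F_z)$ for all continuous $\Phi$. Apply it jointly to the functions $m_{v,n}$, $\min(f_{v,n},1)$ and $\min(f_n^\pm,1)$. Call the corresponding random variables $\alpha_v$, $\beta_v$ and $\beta^\pm$, and put $\beta_u=\beta^++\beta^-$.

On each slab, a product of plane waves with distinct limiting slopes is a tensor product in a convergent sequence of linear coordinates. Its weak limit is therefore the product of the weak limits. So, at almost every point, the $\beta_v$ with $v\ne u$ are pairwise independent and uncorrelated with $\beta_u$. Lemma \ref{lem:triple}, applied on each slab to the functions $\min(f_{v,n},1)$ minus their weak limits, supplies the remaining hypothesis of Lemma \ref{lem:var}.

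We integrate the conclusion of that lemma over the strip. Since $m\le1$, truncating $f$ at $1$ does not increase $|\sqrt m-\sqrt f|$. Merging the two terms $\pm$ does not increase the left side of \eqref{eq:close} either. Hence $\mathcal V\lesssim\Delta_S+\Delta_H+\theta$, and we let $\theta\to0$.

\medskip
\noindent\emph{Step 4: Proof of \eqref{eq:goal2}.}
By the same tensor product argument, the terms of $\mathcal E_n$ other than those pairing $u$ with $u+\lambda_n$ converge in sum to $\mathcal E$. Apply a shear so that $u=0$, and drop the index $n$. Let $M^+=X_\lambda m^+$ and $M^-=X_0m^-$. Since $X_\omega b_\omega\le1/h$, the remaining terms that involve $b^\pm$ contribute $O(\|\mu_u\|_1/h)$ in the limit. We must therefore estimate
\[
\mathcal I(s)=\int M^+(x-s\lambda)M^-(x)\,dx.
\]
Write $w=w_u$ and
\[
\mathcal L=\sum_\pm\|\sqrt{m^\pm}-\sqrt{f^\pm}\|_2^2+\Lambda\|m^++m^--w\|_2^2+\Lambda\int m^+m^-.
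\]
By \eqref{eq:close},
\begin{equation}\label{eq:L}
\limsup\mathcal L\lesssim\Lambda(\Delta_H+\mathcal V+\mathcal O+\theta).
\end{equation}

Let $D$ range over the finitely many $y$-intervals of the grid. On $[0,1]\times D$ the function $w$ depends only on $t$; let $W=W_D$ be its integral in $t$. On $D$, put $\rho^\pm=\sqrt{M^\pm/W}$. Let $\chi^\pm\in\{0,1\}$ be nearest to $\rho^\pm$, and put $e^\pm=(\rho^\pm-\chi^\pm)^2$. Define
\[
\psi_D(t)=\bigl|(\{y\in D:\chi^+(y)=1\}+t\lambda)\ \triangle\ \{y\in D:\chi^-(y)=0\}\bigr|.
\]
If $x$ and $y=x-t\lambda$ both lie in $D$, then $x$ belongs to this symmetric difference exactly when $\chi^+(y)=\chi^-(x)$. The points $x$ for which only one of $x,y$ lies in $D$ have measure at most $2|t\lambda|$, and they account for the terms $o(1)$ below.

For $a,a'\ge0$ we have
\[
\dist\bigl((\sqrt a,\sqrt{a'}),\{(1,0),(0,1)\}\bigr)^2\lesssim(a+a'-1)^2+aa'.
\]
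To see this, take $a\ge a'$, so that the left side is at most $(a-1)^2+a'$, and consider the cases $a\ge\frac14$ and $a<\frac14$. Use this with $a=m^+/w$ and $a'=m^-/w$. Since $f^+=w\rho^+(y)^2$ and $f^-=w\rho^-(x)^2$, the integrand of $\mathcal L$ at $(t,x)$ is
\[
\gtrsim\min(w,\Lambda w^2)\dist\bigl((\rho^+(y),\rho^-(x)),\{(1,0),(0,1)\}\bigr)^2.
\]
The squared distance is at least $e^+(y)+e^-(x)$, and it is at least $\frac14$ when $\chi^+(y)=\chi^-(x)$. Also $\int_0^1\min(w,\Lambda w^2)\,dt\ge W^2$. Hence
\begin{equation}\label{eq:a}
\sum_D\Bigl(\int_0^1\min(w,\Lambda w^2)\psi_D\,dt+W^2\int_D(e^++e^-)\Bigr)\lesssim\mathcal L+o(1).
\end{equation}
Moreover $m^\pm-w\le m^++m^--w$, so the Cauchy--Schwarz inequality along lines gives
\begin{equation}\label{eq:b}
\sum_D\int_D(M^\pm-W)_+^2\le\mathcal L+o(1).
\end{equation}

For any $x,y\in D$,
\begin{multline*}
M^+(y)M^-(x)\le4(M^+(y)-W)_+^2+4(M^-(x)-W)_+^2\\
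+2W^2\bigl(e^+(y)+e^-(x)\bigr)+4W^2\chi^+(y)\chi^-(x).
\end{multline*}
Indeed, the first line suffices if either factor exceeds $2W$. Otherwise the second line suffices, because $M^\pm=We^\pm$ where $\chi^\pm=0$. Taking $y=x-s\lambda$ and using \eqref{eq:a} and \eqref{eq:b}, we obtain
\[
\mathcal I(s)\lesssim\mathcal L+\sum_DW^2\psi_D(s)+(1+|s|)\,o(1).
\]
By Lemma \ref{lem:slide} and \eqref{eq:a}, the intervals with $W\ge1/h$ contribute $\lesssim(1+|s|)(\mathcal L+o(1))$ to the sum. The others contribute at most $\frac2h\sum_DW|D|=\frac2h\|w\|_1$, which is $\lesssim(\|\mu_u\|_1+\theta)/h$. Now integrate against $(1+|s|)^{-3}\,ds$, let $n\to\infty$ using \eqref{eq:L}, and then let $\theta\to0$. This proves \eqref{eq:goal2}, and with it Proposition \ref{prop:step} and Theorem \ref{thm:thin}.
\end{proof}

\end{document}
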